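\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\med}{med}
\def\OPT{\mathrm{OPT}}
\def\veps{\varepsilon}
\def\cI{\mathcal{I}}
\def\tpi{\tilde\pi}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}

\begin{document}
\title{Clustering in Linear Time via Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space $M$ of doubling dimension $D$ is preprocessed once. Each query then asks for a $p$-median clustering of a set $Q\subseteq M$ of $n$ points, with centers anywhere in $M$. The algorithm of Kopelowitz and Krauthgamer for this problem takes time exponential in $p$. Later offline approximation schemes are near-linear in $|M|$, but they lose polylogarithmic factors and may fail.

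We compute a $(1+\veps)$--approximation, for every $p$, in expected query time $O(n)+f(\veps,D)\cdot p$, where $f=2^{\tilde O(\veps^{-D})}$ for fixed $D$. The answer is always correct, and the time depends neither on the size of $M$ nor on its aspect ratio. The query algorithm is deterministic if $p\le n^{0.99}$, and for all $p$ if $O(n)$ is replaced by $O(n\log\log n)$.
\end{abstract}

\section{Introduction}

In the \emph{$p$-median} problem we are given a set $Q$ of points in a finite metric space $(M,d)$, and seek a set $S\subseteq M$ of at most $p$ centers that minimizes
$$\textstyle \med(Q,S):=\sum_{q\in Q}d(q,S).$$
When many sets $Q$ are drawn from one large space, it pays to index $M$ in advance. Kopelowitz and Krauthgamer~\cite{KK12} introduced this model. Writing $m=|M|$ and $n=|Q|$, they showed that for constant $p$ and bounded doubling dimension $D$, a $(1+\veps)$--approximation can be found in time near-linear in $n$ and almost independent of $m$.

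Their query time is exponential in $p$ and depends on the aspect ratio $\Delta$ of $M$. For the offline problem, the exponential dependence on $p$ has since been removed~\cite{CFS21,DHPSY26,CKSS26}, by Monte Carlo algorithms that read all of $M$ and lose polylogarithmic factors. The natural goal is a query time that is linear in $n$ for every $p$, and depends on $M$ only through $D$. We attain this goal.

\subsection{Results}

Throughout, $f$ stands for a quantity of the form
$$f=\exp\big((2D)^{O(D)}\,\veps^{-D}\log^{D+1}(1/\veps)\big),$$
whose hidden constant may change between occurrences. It is at most $2^{(D/\veps)^{O(D)}}$, and it is $2^{\tilde O(\veps^{-D})}$ for fixed $D$. Our bounds appear in Table~\ref{tab}. They all use one data structure, of size $2^{O(D)}m$, which is built in expected time $2^{O(D)}m\log m$ without knowing $p$ or $\veps$. The main result is Theorem~\ref{thm:main}.

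\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & Query time & Type\\ \hline\hline
$1$-median \cite{KK12} & $O(n\log n)+2^{O(D)}\log\Delta+\veps^{-O(D)}$ & deterministic\\
$1$-median, Theorem~\ref{thm:few} & $O(n)+\veps^{-O(D)}$ & deterministic\\ \hline
$p$-median \cite{KK12} & $O(n\log n)+(p\,\veps^{-D}\log n)^{O(p)}$ & \\
 & \quad$\mbox{}+\veps^{-O(D)}(p\log n)^{O(1)}\log\log\log\Delta$ & \\
$p$-median, offline \cite{DHPSY26} & $2^{(D/\veps)^{O(D)}}m\,\mathrm{polylog}\,m$ & Monte Carlo\\
$p$-median, Theorem~\ref{thm:few} & $O(n)+(p\,\veps^{-D})^{O(p)}$ & deterministic\\
$p$-median, Theorem~\ref{thm:main} & $O(n)+fp$ & Las Vegas\\
 & $O(n)+fp$, if $p\le n^{0.99}$ & deterministic\\
 & $O(n\log\log n)+fp$ & deterministic\\ \hline
\end{tabular}
\caption{Time needed for a $(1+\veps)$--approximation.}\label{tab}
\end{table}

For fixed $\veps$ and $D$, the query time $O(n)$ is optimal for $p\ge2$, because one outlier hidden in the list $Q$ can change the answer. Including the preprocessing, we obtain an offline scheme that never errs and takes expected time $2^{O(D)}m\log m+fp$. This improves the known offline bounds as well.

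Some questions remain. We do not obtain deterministic linear time when $p$ is close to $n$, and we do not claim that $f$ is optimal. As in~\cite{KK12}, every point of $M$, including those of $Q$, may be a center. The offline schemes also allow a prescribed set of candidate centers, and we do not. We do not treat $p$-center or $p$-means.

\subsection{Techniques}

Our main idea is to replace the global constraint on the number of centers by local penalties. We compute a \emph{price} $\mu$, which estimates the value of one more center, and derive from it a $1$-Lipschitz function $\pi$. A query point $q$ may pay $\pi(q)$ instead of connecting to a center. We prove that this option is essentially worthless: any solution that uses it can be converted into a true solution with at most $p$ centers and almost the same cost. The price is based on the ball values of Mettu and Plaxton~\cite{MP03}. The conversion protects the centers nearest to a reference solution, as in~\cite{AGK04,CFS21}.

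With penalties, separating a point from its center $g$ costs only $O(\min\{\pi(q),\pi(g)\})$ extra. The instance can therefore be cut into independent pieces, each with a bounded number of candidate centers. We cut with the random partition of~\cite{CKR04,GKL03}, inside randomly shifted bands of $\log\pi$ (see e.g.~\cite{IC23} for such bands), and only $f$ random seeds are needed. Each piece is solved by a dynamic program with portals~\cite{ARR98,Tal04}. The $p$ centers are divided among the pieces in linear time, using a proximity argument in the style of~\cite{EW20}.

We also borrow from~\cite{KK12} the idea of projecting a hierarchy for $M$ onto the query. Their projection sorts $Q$, which we must avoid. We shrink $Q$ by a variant of successive sampling~\cite{MP04}, and locate the relevant scales by the net-and-prune method~\cite{HR15}. Only logarithmically many levels then matter, so radix sort suffices.

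\subsection{Related Work}

In Euclidean spaces of fixed dimension, approximation schemes for $p$-median were given in~\cite{ARR98,KR07}. Har-Peled and Mazumdar~\cite{HM04} used coresets to obtain time $O(n)$ plus a polynomial in $p$ and $\log n$. Queries in which $Q$ is the content of an axis-parallel box are studied in~\cite{ABBMM17,OA18}.

In doubling metrics, local search gives a deterministic scheme whose time is a polynomial of degree depending on $\veps$ and $D$~\cite{FRS19}. Cohen-Addad, Feldmann and Saulpic~\cite{CFS21} achieved time $2^{(1/\veps)^{O(D^2)}}m\log^4m+2^{O(D)}m\log^9m$. Driemel et al.~\cite{DHPSY26} reduced the leading factor to $2^{(D/\veps)^{O(D)}}$. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn~\cite{CKSS26} obtained the factor $2^{\tilde O(\veps^{1-k})}$ in $\mathbb R^k$, with a nearly matching Gap-ETH lower bound for prescribed candidate centers. They remark that their analysis gives $2^{\tilde O(\veps^{-D})}$ in doubling metrics. Our $f$ matches both of these doubling bounds. Running such a scheme on the reduced instance of Section~\ref{sec:few} would retain its logarithmic factors and its failure probability. Section~\ref{sec:main} removes both.

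\subsection{Preliminaries}

Let $B(x,r)$ be the closed ball. We are given $D\ge1$ such that every ball in $M$ is covered by $2^D$ balls of half its radius. Logarithms are in base $2$. We assume $p<n$, and that $\veps$ is a sufficiently small power of $2$. It suffices to achieve factor $1+O(\veps)$ with an absolute constant.

We use the unit-cost floating-point word RAM of~\cite{HM06}. A word holds a point, a distance, or the integer part of its logarithm. Distances, arithmetic, floors, logarithms and powers take unit time. We use linear-time (weighted) selection and the following results.
\begin{itemize}\itemsep0pt
\item After linear preprocessing, lowest common ancestors take $O(1)$ time~\cite{HT84}, and so do rank queries among $O(\log m)$ integers (fusion trees, see~\cite{PT14}).
\item A static dictionary with $O(1)$ lookup time can be built in linear space and expected linear time~\cite{FKS84}.
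\item Given $n$ distinct word-size integers, one can deterministically sort them in $O(n\log\log n)$ time~\cite{Han04}, or split them into ordered blocks of size at most $\sqrt n$ in $O(n)$ time~\cite{HT02}.
\end{itemize}

\section{The Data Structure}\label{sec:ds}

\paragraph{The Cell Hierarchy.}
Har-Peled and Mendel~\cite{HM06} construct, in expected time $2^{O(D)}m\log m$, a tree with $O(m)$ nodes and leaf set $M$. Each node $v$ has a representative leaf $r_v$ and an integer $\ell(v)$, which increases towards the root and is $-\infty$ at the leaves. The leaves below $v$ lie in $B(r_v,2.2\cdot11^{\ell(v)})$. If $v$ has a parent $v'$, they include $B(r_v,0.3\cdot11^{\ell(v')-1})$.

For $i\in\mathbb Z$, the \emph{level-$i$ cells} are the leaf sets of the maximal nodes with $4.4\cdot 11^{\ell(v)}\le2^i$. They partition $M$, and their \emph{children} are the level-$(i-1)$ cells inside them. Each contains a ball of radius $2^i/200$, so for an absolute constant $c$:
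\begin{itemize}\itemsep0pt
\item[(C1)] a level-$i$ cell has diameter at most $2^i$;
\item[(C2)] for $\rho\ge1$, a ball of radius $\rho2^i$ meets at most $(c\rho)^D$ level-$i$ cells.
\end{itemize}
Every cell $u$ designates a child of largest cardinality. Following designated children leads to a point $y_u\in u$, the \emph{name} of $u$. Two level-$i$ cells, possibly equal, are \emph{neighbors} if their names are within $30\cdot2^i$. Points in neighboring cells are within $32\cdot2^i$, and points in non-neighboring cells are more than $28\cdot2^i$ apart. Parents of neighbors are neighbors. We keep a scratch array indexed by $M$, which lets us group points by the names of their level-$i$ cells in linear time.

\begin{lemma}\label{lem:ops}
With $O(m\log m)$ more preprocessing time and $O(Dm)$ space, the following hold.
\begin{itemize}\itemsep0pt
\item[(a)] The name of the level-$i$ cell containing $x$ is found in $O(1)$ time.
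\item[(b)] The points are numbered so that every cell is an interval. The \emph{meeting level} of two points, the lowest level at which they share a cell, is found in $O(1)$ time.
\item[(c)] The children of each cell have distinct $O(D)$-bit labels. The labels of the cells containing $x$ at any $\ceil{\log m}$ consecutive levels are found, packed into $O(D)$ words, in $O(D)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
Part (b) uses depth-first numbering and lowest common ancestors.

For (a) we adapt a standard approach to weighted ancestors~\cite{KL07}. Let $\tau(y)$ be the highest level at which $y$ is a name, and make $y$ a child of the name of its level-$(\tau(y)+1)$ cell. This defines a tree on $M$ in which $\tau$ increases upwards. Its depth is at most $\log m$, since each step at least doubles the cell. We need the lowest ancestor $y$ of $x$, possibly $x$ itself, with $\tau(y)\ge i$.

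Call a node big if its subtree has at least $\log m$ nodes. There are at most $m/\log m$ minimal big nodes, and each stores a fusion tree on the $\tau$-values of its ancestors. A big node $x$ with $\tau(x)<i$ passes the query to a minimal big descendant. Each maximal subtree of non-big nodes stores a fusion tree on its own $\tau$-values, and each of its nodes stores a bit mask of its ancestors in that sorted order. A rank query and a search for the next set bit either find $y$, or pass the query to the big parent of the subtree.

For (c), give designated children the label $0$. For every point $y$, store the labels of its cells at the $\ceil{\log m}$ levels starting at $\tau(y)$. If $y$ names the cell of $x$ at the lowest requested level, then the answer is a run of zeros followed by a prefix of this string.
\end{proof}

\paragraph{Projected Hierarchy.}
Fix $X\subseteq M$, and call a cell \emph{occupied} if it meets $X$. A \emph{component} at level $i$ is a connected component of the occupied level-$i$ cells under the neighbor relation. A \emph{bundle} on levels $(j,i]$ is a set of chains of occupied cells, each cell having one occupied child, such that at every level in $[j,i]$ the cells of the chains are pairwise neighbors and form a component. We allow $j=-\infty$ for a single chain that holds one point.

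The \emph{projection} onto $X$ below level $i_1$ consists of the compacted tree of occupied cells, some \emph{explicit} components with their neighbor lists, and some bundles. Every component of level at most $i_1$ is explicit or lies in a bundle.

\begin{lemma}\label{lem:proj}
Suppose $X$ is listed so that all cells of level at most $i_1$ are contiguous, and the neighbor lists at level $i_1$ are known. Then the projection can be built in time $2^{O(D)}|X|$.
\end{lemma}
\begin{proof}
The meeting levels of consecutive points give the compacted tree in linear time, as in~\cite{KK12}. We then work downwards. Given a component at level $i$, choose $x_u\in X\cap u$ for each of its cells $u$, and fix one of these points, $x_0$. Let $j_0$ be the lowest level such that every $X\cap u$ lies in one level-$j_0$ cell and every $d(x_u,x_0)\le2^{j_0}$. If $j_0<i$, the component continues as a bundle on $(j_0,i]$. Put $j=\min\{i,j_0\}$. If $j$ is finite, make the component explicit at level $j$, compute its occupied children and their neighbor lists, and recurse on their components.

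It remains to count the explicit cells. The definition of $j_0$ fails at level $j-1$. If all $d(x_u,x_0)\le2^{j-1}$, then the component has $2^{O(D)}$ cells and one of them branches. There are fewer than $|X|$ branching cells.

Otherwise, walking in the component from any cell $u$, we find a point of $X$ whose distance from $x_u$ is in $(2^{j-2},32.25\cdot2^j]$. Take nested nets of $X$, where $Y_l$ is a maximal $2^l$-separated subset of $Y_{l-1}$. The two points are within $2^{j-3}$ of two distinct points of $Y_{j-4}$, which cannot both lie in $Y_{j+6}$. So a point within $O(2^j)$ of $u$ leaves the nets at level $j\pm O(1)$. Charge $u$ to this point. By (C2), each point is charged $2^{O(D)}$ times.
\end{proof}

\paragraph{Searching the Hierarchy.}

\begin{lemma}\label{lem:list}
With $2^{O(D)}m$ more space and expected preprocessing time, the level-$i$ cells whose names lie in $B(x,\rho2^i)$, for $\rho\ge1$, can be listed in time $(2\rho)^{O(D)}$.
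\end{lemma}
\begin{proof}
Build the projection onto $M$ from the root. A bundle with two or more chains spans $O(1)$ levels, because level-$l$ cells contain balls of radius $2^l/200$. Thus only $2^{O(D)}m$ cells have a second neighbor or a second child. Store their neighbors and children in a dictionary keyed by name and level. To answer a query, take the neighbors of the level-$(i+\ceil{\log\rho})$ cell of $x$, descend to level $i$, and filter.
\end{proof}

The next lemma is the usual computation with well-separated pairs~\cite{CK95}.

\begin{lemma}\label{lem:ann}
Given the projection onto $X$ below level $i_1$, offsets $b:X\to[0,\infty]$ and an integer $s\ge1$, one can find in time $2^{O(Ds)}|X|$, for every $x\in X$, a point $y\in X$ that minimizes $d(x,y)+b(y)$ within factor $1+2^{-s}$, provided the minimum is at most $2^{i_1}$.
\end{lemma}
\begin{proof}
For all explicit neighbors $u,v$ at a level $i$, consider all pairs of their occupied descendants $u',v'$ at level $i-s$. Let $y$ minimize $b$ in $X\cap v'$ and let $x'\in X\cap u'$. Offer $y$ to $X\cap u'$ with the upper bound $d(x',y)+2^{i-s}+b(y)$. One pass down the compacted tree gives each $x$ its best offer, which we compare with $b(x)$.

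Let $z\ne x$ be optimal for $x$, and let $i$ be the lowest level at which their cells are neighbors. These cells are explicit, since in a bundle their children would be neighbors too. Moreover $d(x,z)>14\cdot2^i$, and $x$ receives an offer of at most $d(x,z)+b(z)+3\cdot2^{i-s}$.
\end{proof}

\section{A Simple Algorithm for Few Centers}\label{sec:few}

\begin{theorem}\label{thm:few}
After the preprocessing of Section~\ref{sec:ds}, a $p$-median query on $n$ points can be answered deterministically within factor $1+\veps$ in time $O(n)+(p\,\veps^{-D})^{O(p)}$.
\end{theorem}

The proof uses two reductions, which are also the first steps of the main algorithm.

\subsection{Reducing the Query Set}

Let $K=p\ceil{(2c/\veps)^D}$, and let $\OPT$ be the optimal cost.

\begin{lemma}\label{lem:core}
The points of $Q$ can be moved, by total distance at most $5\veps\,\OPT$, onto a set $P\subseteq Q$ of size $N=O(K\log(2+n/K))$. This takes expected time $O(n)$. Deterministically, and with $P$ sorted by the numbering of Lemma~\ref{lem:ops}(b), it takes time $O(n\log\log n)$, and time $O(n)+\veps^{-O(D)}$ if $p\le n^{0.99}$.
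\end{lemma}
\begin{proof}
Start with $U=Q$. While $|U|>100K$, find a level $i$ such that
\begin{itemize}\itemsep0pt
\item[(i)] some $16K$ level-$i$ cells cover at least $|U|/4$ points of $U$, and
\item[(ii)] no $K$ level-$(i-1)$ cells cover more than $3|U|/4$ points of $U$.
\end{itemize}
Remove $\ceil{|U|/4}$ of the points covered in (i), moving those in each cell onto one of them. At the end, keep the rest of $U$. The bound on $N$ follows.

Suppose round $j$ uses level $i_j$ and removes $n_j$ points. Let $c_1\ge c_2\ge\cdots$ be the costs of the points of $Q$ in an optimal solution. The balls of radius $2^{i_j}/\veps$ around its centers meet at most $K$ level-$(i_j-1)$ cells, so (ii) gives $2^{i_j}\le\veps c_{n_j}$. We have $n_{j+1}\le0.8n_j$, taking $n_{j+1}=0$ after the last round. The total movement is thus at most $5\veps\sum_j(n_j-n_{j+1})c_{n_j}\le5\veps\,\OPT$.

A proposed level is tested in $O(|U|)$ time by grouping and selection. To propose one, sample a set $Z$ of $16K$ points of $U$ with replacement, and let $e(x)$ be the lowest meeting level of $x$ with a point of $Z$. Propose $e(x)$ for a random $x\in U$. Let $i^*$ be the lowest level at which some $K$ cells cover more than $3|U|/4$ points. The expected fraction of $U$ lying in those of the $K$ cells that $Z$ misses is at most $K\max_y y(1-y)^{16K}\le1/16$. So with probability at least $3/4$, more than half of $U$ has $e\le i^*$. Independently, with probability at least $1/5$, the rank of $x$ by $e$ is between $|U|/4$ and $|U|/2$. Then $e(x)$ is finite and satisfies (i) and (ii). Each round therefore takes expected time $O(|U|)$.

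Deterministically, cut the sorted $U$ into $16K$ intervals of nearly equal length, and let $i$ be the median meeting level of their endpoints. At least $8K$ intervals each lie in a level-$i$ cell, which gives (i). At least $8K$ intervals lie in no level-$(i-1)$ cell, and such a cell meets at most two of them. So $K$ cells miss $6K$ intervals entirely, which gives (ii). Sorting $Q$ once yields the bound $O(n\log\log n)$.

Finally, let $p\le n^{0.99}$. If $K>n^{0.995}$, then $n\le\veps^{-O(D)}$ and we sort. Otherwise, while $|U|>n/\log n$, apply the splitting of~\cite{HT02} ten times. Each resulting block contains $O(1)$ interval endpoints, which we find by selection. Once $|U|\le n/\log n$, sort it. Sorting $P$ also takes $O(n)$ time.
\end{proof}

We call the points of $P$ \emph{clients}. The weight $w(q)$ is the number of points moved to $q$, and $w(X)$ is the total weight of the clients in $X$. From now on $\med$ and $\OPT$ refer to weighted clients. We may assume $N>p$, since otherwise we return $P$. The inequality $x\log(2+n/x)=O(n+x)$, with $x=fK$, gives
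\begin{equation}\label{eq:absorb}
fN=O(n)+O(Kf\log f)=O(n)+fp .
\end{equation}

\subsection{Finding the Scale}

\begin{lemma}\label{lem:scale}
Numbers $R$ and $R^+=n^{O(1)}R$ with $R\le\OPT\le R^+$ can be found in expected time $2^{O(D)}N$, and deterministically in this time if $P$ is sorted.
\end{lemma}
\begin{proof}
For $|X|>p$, let $\sigma(X,p)$ be the least $r$ such that linking the points of $X$ at distance at most $r$ leaves at most $p$ groups. For $X=P$ we have $\sigma\le\OPT\le n^2\sigma$. Indeed, some $p+1$ clients are pairwise at least $\sigma$ apart, and one center per group serves each client within $N\sigma$. Let $\kappa(i)$ be the number of components at level $i$. If $\kappa(i)\le p$ then $\sigma\le32\cdot2^i$, and otherwise $\sigma>28\cdot2^i$.

If $P$ is sorted, build its projection from the root. Whenever a component at level $j$ splits into $r$ components, record $j$ with multiplicity $r-1$. The $p$-th largest record $j$ satisfies $\kappa(j)\le p<\kappa(j-1)$, so it determines $\sigma$ up to a constant factor.

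Otherwise we follow~\cite{HR15}, starting with $X=P$. By Lemma~\ref{lem:list}, the components at any one level are found in time $2^{O(D)}|X|$. Pick a random point of $X$, compute the distance $\ell$ to its nearest neighbor in $X$, and put $i=\floor{\log(\ell/64)}$ and $h=2\ceil{\log N}+10$.
\begin{itemize}\itemsep0pt
\item If $\kappa(i-1)\le p$, delete the points that are alone in their level-$i$ components, and decrease $p$ by their number. This preserves $\sigma\le16\cdot2^i$. It deletes every point whose nearest neighbor is at distance at least $\ell$.
\item Otherwise, if $\kappa(i+h)\le p$, stop with $R=2^i$. Here $14\cdot2^i<\sigma\le32\cdot2^{i+h}$.
\item Otherwise, keep one point from each level-$(i+3)$ component. Every deleted point is within $r=256N2^i$ of a kept point, so $\sigma$ does not decrease, and it grows by at most $2r\le\sigma/N$. The number of deleted points is at least half the number whose nearest neighbor is within $\ell$.
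\end{itemize}
There are at most $N$ rounds, so $\sigma$ grows by a factor less than $3$ overall. With constant probability, $\ell$ has rank in the middle third of the nearest-neighbor distances, and then the round stops or deletes a constant fraction of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Apply both lemmas deterministically. Take as candidates the clients, together with the names of level-$i$ cells within $2^{i+2}/\veps$ of a client, for all $i$ with $\veps^2R/(2n)\le2^i\le R^+$. Let $a$ be an optimal center that serves some client, and let $r$ be its distance to the nearest client. If $r<\veps R/n$, move $a$ to that client. Otherwise move it to the name of its level-$\floor{\log(\veps r)}$ cell. The cost grows by at most $2\veps\,\OPT$ in total. Trying all sets of $p$ candidates takes time $(p\,\veps^{-D}\log n)^{O(p)}$. This is within the claimed bound, because $xy\le x^2+y^2$ and $(\log n)^{O(p)}\le O(n)+(2p)^{O(p)}$.
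\end{proof}

\section{An Efficient Algorithm for $p$-median}\label{sec:main}

\begin{theorem}\label{thm:main}
A metric $M$ with $m$ points and doubling dimension at most $D$ can be preprocessed in expected time $2^{O(D)}m\log m$ and space $2^{O(D)}m$, so that the following holds. Given any $Q\subseteq M$ of size $n$, any $p$, and any $0<\veps\le1/2$, a $(1+\veps)$--approximate $p$-median of $Q$ is computed in expected time $O(n)+fp$. It can also be computed deterministically, in time $O(n\log\log n)+fp$, and in time $O(n)+fp$ if $p\le n^{0.99}$.
\end{theorem}

\paragraph{Algorithm Description.}
Figure~\ref{fig} outlines the query algorithm. Only line 1 can use randomness. We use a parameter $\Gamma=\veps^{-O(D)}$, a power of $2$ that is fixed in Lemma~\ref{lem:convert}.

\begin{figure}[h]
\hrule\medskip
\begin{tabbing}
\hspace*{.25in}\=\hspace*{.25in}\=\kill
1.\>{\bf compute} $P$, $R$ and $R^+$ (Lemmas~\ref{lem:core} and~\ref{lem:scale})\\
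2.\>{\bf round} the metric, and {\bf compute} the price $\mu$ (Lemma~\ref{lem:price})\\
3.\>{\bf compute} the penalties and the candidate centers $F$ (Section~\ref{sec:cand})\\
4.\>{\bf foreach} seed of the decomposition (Section~\ref{sec:dec})\\
5.\>\>{\bf choose} at most $p$ candidates of least total payment (Lemmas~\ref{lem:dp} and~\ref{lem:knap})\\
6.\>{\bf let} $S$ be the choice of least payment over all seeds\\
7.\>{\bf convert} $S$ into a solution without penalties (Lemma~\ref{lem:convert}), and {\bf return} it
\end{tabbing}
\vspace{-0.15in}
\caption{Algorithm for a $p$-median query}\label{fig}
\medskip\hrule
\end{figure}

\paragraph{Rounding the Metric.}
Let $i_0=\floor{\log(\veps R/n)}$ and $i_1=\ceil{\log(1000\,\Gamma R^+)}$. Move every client to the name of its level-$i_0$ cell, and from now on let $M$ be the set of all names of level-$i_0$ cells. This changes $\OPT$ by at most $2\veps R$. Cells are restricted to the new $M$, and those below level $i_0$ become single points. Properties (C1) and (C2) still hold, and Lemmas~\ref{lem:ops}(a) and~\ref{lem:list} are simulated at level $\max\{i,i_0\}$.

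Any $X\subseteq M$ can now be put in the order required by Lemma~\ref{lem:proj}. Radix sort it by the labels at levels $i_0,\dots,i_1-1$, and then group it stably by level-$i_1$ cells. Since $i_1-i_0=O(\log n+D\log(1/\veps))$, digits of $\ceil{\frac12\log n}$ bits require $O(D^2\log(1/\veps))$ passes. So the projection onto $X$ below level $i_1$ takes time $f\cdot(|X|+\sqrt n)$. All minima that we ask of Lemma~\ref{lem:ann} will be at most $200\,\Gamma\mu\le2^{i_1}$.

\subsection{The Price of a Center}

A level-$i$ cell $u$ is \emph{$\lambda$-heavy} if $2^iw(u)\ge\lambda$. Ancestors of heavy cells are heavy. A heavy cell is \emph{minimal} if none of its neighbors has a heavy child. For $S\subseteq M$, a \emph{$(\lambda,S)$-packing} is a maximal family of minimal $\lambda$-heavy cells such that no two are neighbors and none has a neighbor meeting $S$.

\begin{lemma}\label{lem:pack}
Let $\cI$ be a $(\lambda,S)$-packing.
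\begin{itemize}\itemsep0pt
\item[(a)] Every point of a $\lambda$-heavy level-$i$ cell is within $64\cdot2^i$ of $S\cup\{y_u:u\in\cI\}$.
\item[(b)] A level-$i$ cell of $\cI$ is more than $28\cdot2^i$ away from $S$, from all $\lambda$-heavy cells of lower level, and from the other level-$i$ cells of $\cI$.
\item[(c)] For $\lambda\le2^{i_1}$, a packing is found from the projection onto $P\cup S$ in time $2^{O(D)}|P\cup S|$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), use induction on $i$. A minimal cell has a neighbor that is in $\cI$ or meets $S$, which gives distance $32\cdot2^i$. Any other heavy cell has a neighbor with a heavy child, which gives $32\cdot2^i+64\cdot2^{i-1}$. In (b), all the sets mentioned avoid the neighbors of the cell.

For (c), minimal cells have level at most $i_1$. Treat explicit cells greedily. A bundle whose heaviest chain has weight $w>0$ can contain minimal cells only at level $\ceil{\log(\lambda/w)}$. It contributes one cell if it spans that level and avoids $S$, and none otherwise.
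\end{proof}

For a level-$i$ cell $u$ of a packing, call $B(y_u,14\cdot2^i)$ its \emph{zone}. By (b), the zones are disjoint. If a zone contains no center, then the clients in $u$ pay at least $13\lambda$.

\begin{lemma}\label{lem:price}
From the projection onto $P$, we can find in time $2^{O(D)}N+O(\log n)$ a power of two $\mu\le\OPT$, a $(\mu,\emptyset)$-packing $\cI_\mu$ and a $(\mu/2,\emptyset)$-packing $\cI_{\mu/2}$, with $|\cI_\mu|\le p<|\cI_{\mu/2}|$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a power of two. If a $(\lambda,\emptyset)$-packing has more than $p$ cells, then some zone has no center, and $\OPT\ge13\lambda$. Otherwise $\OPT\le64\lambda n$, by Lemma~\ref{lem:pack}(a) at level $\log\lambda$. So it suffices to find the sizes of packings for the $O(\log n)$ powers of two between $R/(1000n)$ and $2R^+$.

A cell has a child holding a $2^{-O(D)}$ fraction of its weight, so it is minimal for only $O(D)$ of these values. We list the minimal explicit cells for each $\lambda$, and run the greedy selection on each list. Each bundle adds one to the size for an interval of values of $\lambda$, and these contributions are totaled by prefix sums.
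\end{proof}

\subsection{Penalties}

For a client $q$, let $i(q)$ be the lowest level at which its cell is $\Gamma\mu$-heavy. Define
$$\pi(x):=\min_{q\in P}\big\{d(x,q)+64\cdot2^{i(q)}\big\},\qquad
\Phi(S):=\sum_{q\in P}w(q)\min\{d(q,S),\pi(q)\}.$$
The function $\pi$ is $1$-Lipschitz. It is at least $64\Gamma\mu/n$ everywhere, and at most $64\Gamma\mu$ on clients. If $\pi(x)/256\le2^i<\pi(x)/128$, then no client in $B(x,\pi(x)/2)$ lies in a $\Gamma\mu$-heavy level-$i$ cell. Hence by (C2), for some power of two $\Gamma'=2^{O(D)}\Gamma\ge1000\,\Gamma$,
\begin{equation}\label{eq:light}
w\big(B(x,\pi(x)/2)\big)\le\Gamma'\mu/\pi(x)\qquad\text{for all }x\in M.
\end{equation}

The next lemma shows that it suffices to minimize $\Phi$.

\begin{lemma}\label{lem:convert}
For a suitable $\Gamma=\veps^{-O(D)}$, given $S$ with $|S|\le p$, we can find in time $f\cdot(N+\sqrt n)$ a set $S'$ with $|S'|\le p$ and $\med(P,S')\le(1+4\veps)\Phi(S)$.
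\end{lemma}
\begin{proof}
We first add centers. Let $S^+$ consist of $S$ and the names of the cells of a $(\Gamma\mu,S)$-packing, and let $j$ be the number of these cells. By Lemma~\ref{lem:pack}(a), $d(x,S^+)\le\pi(x)$ for all $x$. Consider a client $q$ in a level-$i$ cell of the packing. By Lemma~\ref{lem:pack}(b), $q$ is more than $28\cdot2^i$ away from $S$ and from every client $q'$ with $i(q')<i$. So $\min\{d(q,S),\pi(q)\}\ge28\cdot2^i$, whereas $d(q,S^+)\le2^i$. The cells are disjoint and heavy, and thus
\begin{equation}\label{eq:gain}
\med(P,S^+)\le\Phi(S)-27j\,\Gamma\mu .
\end{equation}

We next delete centers. Let $L$ be the set of names of the cells of $\cI_\mu$, so $|L|\le p$. For each point of $L$, protect a $(1+\veps)$--approximate nearest point of $S^+$, found by Lemma~\ref{lem:ann}. Delete arbitrary unprotected centers until at most $p$ remain, and call the result $S'$. At most $j$ centers are deleted. Going through the nearest point of $L$ shows that
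\begin{equation}\label{eq:viaL}
d(x,S')\le(1+\veps)\,d(x,S^+)+3\,d(x,L)\qquad\text{for all }x.
\end{equation}

Consider the clients whose nearest center in $S^+$ is a deleted center $s$, and put $\rho=d(s,L)$. If $d(q,L)\le\veps\,d(q,s)$, then the cost of $q$ grows by a factor of at most $1+4\veps$, by~\eqref{eq:viaL}. For each remaining client it grows by at most $d(s,S')\le3\rho$, so assume $\rho>0$.

Group the remaining clients by the power of two $r$ with $r\le d(q,L)<2r$. Group $r$ lies in $B(s,2r/\veps)$, and it is empty unless $\rho<4r/\veps$. By Lemma~\ref{lem:pack}(a), its cells at level $\log r-7$ are not $\mu$-heavy. So by (C2) it has weight at most $\veps^{-O(D)}\mu/r$. Summing over $r>\veps\rho/4$ gives total weight $\veps^{-O(D)}\mu/\rho$, and hence a cost increase of $\veps^{-O(D)}\mu$.

This bound does not involve $\Gamma$, and we choose $\Gamma$ so that it is at most $\Gamma\mu$. Then $\med(P,S')\le(1+4\veps)\med(P,S^+)+j\,\Gamma\mu$, and~\eqref{eq:gain} completes the proof.
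\end{proof}

\subsection{Candidate Centers}\label{sec:cand}

Let $\theta=\veps^3/\Gamma'=\veps^{O(D)}$. Lemma~\ref{lem:ann} gives values $\tpi\in[\pi,(1+\theta)\pi]$, first on the clients and later on the candidates. The candidate set $F$ has two kinds of points.

The \emph{ordinary} candidates are, for each client $q$, the names of the level-$\floor{\log(\theta\tpi(q))}$ cells that lie in $B(q,2\tpi(q))$. Rounding a center to one of them costs a small fraction of $\mu$. That is not enough by itself, since $\OPT$ may be far smaller than $p\mu$.

For each level-$i$ cell $u\in\cI_{\mu/2}$, let $X_u$ be the set of clients in the level-$i$ cells whose names are within $3\cdot2^i$ of $y_u$. It contains all clients within $2^i$ of $u$, and it lies in $B(y_u,4\cdot2^i)$. The sets $X_u$ are therefore disjoint, and they can be read off the projection. Let $g_u$ be a $(1+\veps)$--approximate $1$-median of $X_u$. If $d(g_u,y_u)\le2\cdot2^i$, then $g_u$ is a \emph{special} candidate. The ancestor of $u$ at level $i+\log(2\Gamma)$ is $\Gamma\mu$-heavy, and Lemma~\ref{lem:pack}(b) separates the cells. So special candidates satisfy
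\begin{equation}\label{eq:special}
\pi(g_u)\le131\,\Gamma2^i,\qquad d(g_u,g_v)>24\cdot2^i\quad(v\ne u).
\end{equation}

\begin{lemma}\label{lem:one}
A $(1+\veps)$--approximate $1$-median of a set $X$ of clients can be found deterministically in time $\veps^{-O(D)}|X|$.
\end{lemma}
\begin{proof}
Assume $|X|>1$. Let $a$ be optimal, with average distance $\bar r$. Half the weight lies in $B(a,2\bar r)$, so one level-$\ceil{\log\bar r}$ cell meeting this ball holds a $2^{-O(D)}$ fraction of the weight. Cells are intervals, so this cell contains one of $2^{O(D)}$ evenly spaced weighted quantiles of $X$. The best quantile $y$ thus has average distance $r\in[\bar r,5\bar r]$, and $d(a,y)\le2r$. Now try all names of level-$\floor{\log(\veps r/5)}$ cells in $B(y,3r)$.
\end{proof}

\begin{lemma}\label{lem:cand}
There is $S^*\subseteq F$ with $|S^*|\le p$ and $\Phi(S^*)\le(1+O(\veps))\OPT$. All but $2\,\OPT/(\veps\mu)$ of its points are \emph{tight}, meaning that they are special candidates $g_u$ with $d(g_u,u)\le2^i/2$, where $i$ is the level of $u$.
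\end{lemma}
\begin{proof}
Fix an optimal solution. Call a center \emph{good} if it is the only center in the zone of some $u\in\cI_{\mu/2}$, and the clients in $X_u$ pay at most $\veps\mu$ in total.

We first count the other centers. Suppose $e$ zones have no center, so $e\le\OPT/(6\mu)$. Suppose $z$ zones have exactly one, and there are $b$ further centers. At most $b/2$ zones have several centers, so $z+b\le p<z+b/2+e$. Hence $b<2e$. At most $\OPT/(\veps\mu)$ of the $z$ centers are not good. So at most $2\,\OPT/(\veps\mu)$ centers are not good.

Let $a$ be good, for a level-$i$ cell $u$. Since $2^iw(u)\ge\mu/2$, some client in $u$ pays at most $2\veps2^i$, so $d(a,u)\le2\veps2^i$. Every client in $X_u$ is within $6\cdot2^i$ of $a$, and more than $10\cdot2^i$ from all other centers. Thus $a$ serves all of $X_u$, and
$$d(a,g_u)\le\frac{\med(X_u,\{a\})+\med(X_u,\{g_u\})}{w(X_u)}\le6\veps2^i .$$
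So $g_u$ is special and tight, and we replace $a$ by it. The cost of $X_u$ grows by a factor of at most $1+\veps$. Every other client is at least $2^i/2$ from $a$, so its cost grows by a factor of at most $1+12\veps$.

Let $a$ be a center that is not good. Suppose some client $q$ has $d(q,a)\le\pi(q)\le\pi(a)/\veps$. Then an ordinary candidate lies within $\theta\tpi(q)\le2\theta\pi(a)/\veps$ of $a$, and we replace $a$ by it. Clients outside $B(a,\pi(a)/2)$ lose a factor of at most $1+\veps$. By~\eqref{eq:light}, those inside lose at most $2\veps^2\mu$ in total. Over all such centers, this adds up to at most $4\veps\,\OPT$.

If there is no such client, drop $a$. Every client $q$ then has $\pi(q)<d(q,a)$ or $\pi(a)<\veps\pi(q)$. In both cases $\pi(q)\le(1+2\veps)d(q,a)$, so the clients of $a$ can pay their penalties.
\end{proof}

\subsection{Decomposition into Small Pieces}\label{sec:dec}

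Let $t$ be the least positive integer with $2^t\ge D(t+\log(1/\theta))/\veps$, so that $2^t=O(D^2\veps^{-1}\log(1/\veps))$. Put
$$T=1/\veps,\qquad H=T+t+\log(1/\theta)+2,\qquad J=\ceil{DH/(\veps\theta)}.$$
We use the partition of~\cite{CKR04}, with a small sample space.

\begin{lemma}\label{lem:ckr}
Fix $Y\subseteq M$ and a level $l$. A permutation of $\chi=2^{O(D)}$ colors and an index $0\le j<J$ determine a partition of $Y$, computable in time $2^{O(D)}|Y|$. Its parts have diameter at most $4\cdot2^l$, and a ball of radius $8\cdot2^l$ meets $2^{O(D)}$ of them. If the permutation and index are uniform, then $x,y\in Y$ are separated with probability $O(D)\cdot(d(x,y)/2^l+1/J)$.
\end{lemma}
\begin{proof}
Take one point of $Y$ from each level-$l$ cell that meets $Y$, and call these points hubs. Color them greedily so that hubs within $6\cdot2^l$ have different colors. Assign each point to the hub of earliest color within distance $r=(1+j/J)2^l$.

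We may assume $d(x,y)\le2^l$. The hubs within $2\cdot2^l$ of $\{x,y\}$ then have distinct colors. List them as $z_1,z_2,\dots$ by distance to $\{x,y\}$. If $x$ and $y$ are separated, then some $z_k$ precedes $z_1,\dots,z_{k-1}$ in the permutation, and $r$ lies between $d(z_k,x)$ and $d(z_k,y)$. This has probability at most $\sum_{k\le\chi}\frac1k\,(d(x,y)/2^l+1/J)$.
\end{proof}

\paragraph{The Forest.}
The additive term $1/J$ would be too costly for clients very close to a tight center, so we attach such clients to it. The \emph{location} $\hat q$ of a client $q$ is $g_u$ if $q\in X_u$, $g_u$ is special, and $d(q,g_u)\le\theta\tpi(q)$. Otherwise $\hat q=q$.

A \emph{seed} consists of a permutation, an index, and a multiple $\beta$ of $\theta$ in $[0,T)$. There are $\chi!\,JT/\theta\le f$ seeds. For each integer $b$, with $\pi_-=2^{\beta+bT}$, the locations and candidates $x$ with $\pi_-\le\tpi(x)<2^T\pi_-$ form a \emph{band}. Partition each band by Lemma~\ref{lem:ckr} at every level from $\ceil{\log(2^T\pi_-)}+t$ down to $l_-=\floor{\log(\theta\pi_-)}$, using the same permutation and index throughout. There are at most $H$ such levels. The \emph{nodes} at level $l$ are the classes of the common refinement of the partitions at levels $l$ and above. They form a forest, in which each node has $2^{O(D)}$ children.

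An ordinary candidate $g$ created by a client $q$ has $\pi(g)\le3\tpi(q)$. So if $g$ is in the band, it names a cell of level at least $l_--3$, and hence it names its own level-$(l_--3)$ cell. By~\eqref{eq:special}, such a cell also contains at most one special candidate of the band. By (C2), a leaf therefore contains $2^{O(D)}$ candidates, and a tree contains at most $W=2^{O(DH)}\le f$.

\paragraph{Payments.}
The \emph{portals} of a level-$l$ node $C$ are the level-$(l-t)$ cells that meet it. There are at most $(4c2^t)^D$ of them. Given $S\subseteq F$, a portal of $C$ is \emph{open} if it meets $S\cap C$. We define values $\phi_C$ on the portals, from the top down. At a root they are $\infty$. For any other level-$l$ node $C$ and portal $u$, take the minimum of
\begin{itemize}\itemsep0pt
\item the value of the parent of $C$ at the parent of $u$, and
\item the numbers $d(y_u,y_v)+2\cdot2^{l-t}$, rounded up to multiples of $2^{l-t}$, over the open portals $v$ of the siblings of $C$.
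\end{itemize}
Then cap all values of $C$ at their minimum plus $5\cdot2^l$. By induction, every point of $u$ is within $\phi_C(u)$ of $S$. A client $q$ whose location lies in a leaf $C$ and in its portal $u$ \emph{pays}
$$\min\big\{\tpi(q),\ \ d(q,S\cap C),\ \ d(q,\hat q)+\phi_C(u)\big\}.$$
Let $\Psi(S)$ be the total weighted payment. Then $\Psi(S)\ge\Phi(S)$, and the payments in a tree depend only on the candidates chosen in that tree.

\begin{lemma}\label{lem:seed}
For some seed, $\Psi(S^*)\le(1+O(\veps))\OPT$.
\end{lemma}
\begin{proof}
Take a uniform seed. Fix a client $q$, let $g$ be its nearest point in $S^*$, and let $r=d(q,g)$. If $r\ge\pi(q)$, then $q$ pays at most $(1+\theta)\pi(q)$. If $\hat q=g$, it pays at most $r$. Assume neither holds, and put $\delta=d(\hat q,g)\le r+d(q,\hat q)$ and $\pi_0=\min\{\pi(\hat q),\pi(g)\}$.

Since $d(q,\hat q)\le2\theta\pi(q)$ and $\pi$ is Lipschitz, we have $\pi_0\le2\pi(q)$ and $\pi(q)\le r+2\pi_0$. So $q$ never pays more than $(1+\theta)r+3\pi_0$. If $\hat q$ and $g$ share a leaf, it pays at most $r$. If they lie in distinct sibling nodes at level $l$, it pays at most $r+2d(q,\hat q)+5\cdot2^{l-t}$, because values of $\phi$ never increase down the tree.

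We bound the expected excess of the payment over $(1+\theta)r+2d(q,\hat q)$. We have $|\log\tpi(\hat q)-\log\tpi(g)|=O(\delta/\pi_0+\theta)$. So the two points are in different bands with probability $O(\veps)(\delta/\pi_0+\theta)$, which contributes $O(\veps)(\delta+\theta\pi_0)$.

Now suppose they share a band, and let $l$ be the highest level that separates them. The excess is $O(\min\{2^{l-t},\pi_0\})$. This holds also at the top level, where $2^{l-t}\ge\pi_0$. If $2^l\le\theta\pi_0$, the excess is $O(\veps\theta\pi_0)$. By Lemma~\ref{lem:ckr}, the other levels contribute at most
\begin{align*}
\sum_{l:\,2^l>\theta\pi_0}O(D)\Big(\frac{\delta}{2^l}+\frac1J\Big)\min\{2^{l-t},\pi_0\}
&=O\Big(D\big(t+\log\tfrac1\theta\big)2^{-t}\delta+\frac{DH\pi_0}{J}\Big)\\
&=O(\veps)(\delta+\theta\pi_0),
\end{align*}
where the sum is over the levels of the band. The expected payment is therefore at most
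\begin{equation}\label{eq:pay}
(1+O(\veps))\,r+O\big(\veps\theta\pi(q)+d(q,\hat q)\big).
\end{equation}
If $r\ge\theta\pi(q)/\veps$, the last term is $O(\veps r)$. Otherwise $\pi(q)\le2\pi(g)$ and $q\in B(g,\pi(g)/2)$, and there are two cases.

If $g=g_u$ is tight, with $u$ at level $i$, then~\eqref{eq:special} gives $r<2^i/2$. Hence $q\in X_u$. Since $\hat q\ne g$, we get $\hat q=q$ and $r>\theta\pi(q)$. The last term of~\eqref{eq:pay} is again $O(\veps r)$.

If $g$ is not tight, then by~\eqref{eq:light} the last terms of all its clients in this case have weighted sum $O(\theta\Gamma'\mu)=O(\veps^3\mu)$. There are at most $2\,\OPT/(\veps\mu)$ such centers.

Altogether, $\mathbb E\,\Psi(S^*)\le(1+O(\veps))\Phi(S^*)+O(\veps^2)\OPT$, and Lemma~\ref{lem:cand} applies.
\end{proof}

\subsection{Minimizing the Payment}

Fix a seed. For the $j$-th tree and $0\le k\le W$, let $G_j(k)$ be the least total payment of its clients when at most $k$ of its candidates are chosen.

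\begin{lemma}\label{lem:dp}
All tables $G_j$ can be computed in time $f\cdot|P\cup F|$, in a form that allows the optimal choices to be recovered.
\end{lemma}
\begin{proof}
A state of a level-$l$ node $C$ is its set of open portals together with $\phi_C$. Either $\phi_C$ is identically $\infty$, or its minimum has $2^{O(H+t)}$ possible values and every other value then has $O(2^t)$. So there are at most $2^{O(H+t(4c2^t)^D)}\le f$ states.

For each state and each $k$, we compute the least payment of the clients located in $C$, over all choices of at most $k$ candidates in $C$ that open exactly the given portals. At a leaf, try all subsets of its $2^{O(D)}$ candidates. At an inner node, try all combinations of open portals for its $2^{O(D)}$ children. There are at most $f$ combinations. Each determines the open portals of $C$ and, together with $\phi_C$, the states of the children. Combine the children's tables over $k$, in time $O(W^2)$ per child. The forest has at most $H|P\cup F|$ nodes.
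\end{proof}

\begin{lemma}\label{lem:knap}
Given nonincreasing $G_1,\dots,G_s$ on $\{0,\dots,W\}$, the sum $\sum_jG_j(k_j)$ can be minimized subject to $\sum_jk_j\le p$ in time $W^{O(1)}s$.
\end{lemma}
\begin{proof}
We may assume $sW>p$ and require $\sum_jk_j=p$. Form the lower convex envelopes of the $G_j$. Select the $p$ unit segments of smallest slope, breaking ties by $j$, and let $-\lambda$ be the largest selected slope. For all but at most one $j$, the selected segments end at a vertex of the envelope. Round the exception down to a vertex. This gives $\bar k_j$ minimizing $G_j(k)+\lambda k$ for every $j$, with $|\sum_j\bar k_j-p|\le W$.

Take an optimal solution that differs from $\bar k$ in the fewest coordinates. The nonzero differences and their sum lie in $[-W,W]$, so they can be ordered with all partial sums in $[-W,W]$. If there were more than $2W$ of them, two partial sums would coincide, and a nonempty subset would sum to zero. Resetting these coordinates to $\bar k$ would keep the solution feasible and not increase its cost, a contradiction.

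So at most $2W$ coordinates change. For each nonzero difference $\delta$, select the $2W$ indices with smallest $G_j(\bar k_j+\delta)-G_j(\bar k_j)$, among those for which it is defined. By exchanging indices, some optimal solution changes only selected coordinates. There are at most $4W^2$ of these, and dynamic programming over them takes time $W^{O(1)}$.
\end{proof}

\subsection{Approximation Factor and Runtime Analysis}

By Lemmas~\ref{lem:seed}--\ref{lem:knap}, the set $S$ in line 6 satisfies $|S|\le p$ and $\Phi(S)\le\Psi(S)\le(1+O(\veps))\OPT$. By Lemma~\ref{lem:convert}, line 7 returns at most $p$ centers of cost $(1+O(\veps))\OPT$. Undoing the rounding and the movement of Lemma~\ref{lem:core} adds $O(\veps)\OPT$. These guarantees hold for every outcome of the random choices in line 1.

There are at most $\theta^{-O(D)}N\le fN$ candidates, and at most $f$ seeds. For each seed there are $O(\log n)$ possible bands, which are formed by bucketing. Lines 2--7 build $O(1)$ projections and make $O(1)$ calls to Lemma~\ref{lem:ann}. They are deterministic, and they take time $f\cdot(N+\sqrt n)$ in total. By~\eqref{eq:absorb} and $f\sqrt n\le n+f^2$, this is $O(n)+fp$. The same bound covers Lemma~\ref{lem:scale}. Adding the three alternative running times of Lemma~\ref{lem:core} gives the three bounds of Theorem~\ref{thm:main}. \qed

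{\small
\begin{thebibliography}{DHPSY26}\itemsep0pt
\bibitem[ABB+17]{ABBMM17} M.~Abrahamsen, M.~de Berg, K.~Buchin, M.~Mehr, and A.~D. Mehrabi. Range-clustering queries. arXiv:1705.06242, 2017.
\bibitem[AGK+04]{AGK04} V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.}, 2004.
\bibitem[ARR98]{ARR98} S.~Arora, P.~Raghavan, and S.~Rao. Approximation schemes for Euclidean $k$-medians and related problems. \emph{STOC}, 1998.
\bibitem[CFS21]{CFS21} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM}, 2021.
\bibitem[CK95]{CK95} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 1995.
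\bibitem[CKR04]{CKR04} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2004.
\bibitem[CKSS26]{CKSS26} V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, and C.~Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. arXiv:2603.09846, 2026.
\bibitem[DHP+26]{DHPSY26} A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler, and D.~Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336, 2026.
\bibitem[EW20]{EW20} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms}, 2020.
\bibitem[FKS84]{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 1984.
\bibitem[FRS19]{FRS19} Z.~Friggstad, M.~Rezapour, and M.~R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J. Comput.}, 2019.
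\bibitem[GKL03]{GKL03} A.~Gupta, R.~Krauthgamer, and J.~R. Lee. Bounded geometries, fractals, and low-distortion embeddings. \emph{FOCS}, 2003.
\bibitem[Han04]{Han04} Y.~Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. \emph{J. Algorithms}, 2004.
\bibitem[HM04]{HM04} S.~Har-Peled and S.~Mazumdar. On coresets for $k$-means and $k$-median clustering. \emph{STOC}, 2004.
\bibitem[HM06]{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.}, 2006.
\bibitem[HR15]{HR15} S.~Har-Peled and B.~Raichel. Net and prune: a linear time algorithm for Euclidean distance problems. \emph{J. ACM}, 2015.
\bibitem[HT84]{HT84} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.}, 1984.
\bibitem[HT02]{HT02} Y.~Han and M.~Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. \emph{FOCS}, 2002.
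\bibitem[ICF+23]{IC23} D.~Ihara Centurion, K.~Chubarian, B.~Fan, F.~Sgherzi, T.~S. Radhakrishnan, A.~Sidiropoulos, and A.~Straight. Geometric algorithms for $k$-NN poisoning. arXiv:2306.12377, 2023.
\bibitem[KK12]{KK12} T.~Kopelowitz and R.~Krauthgamer. Faster clustering via preprocessing. arXiv:1208.5247, 2012.
\bibitem[KL07]{KL07} T.~Kopelowitz and M.~Lewenstein. Dynamic weighted ancestors. \emph{SODA}, 2007.
\bibitem[KR07]{KR07} S.~G. Kolliopoulos and S.~Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. \emph{SIAM J. Comput.}, 2007.
\bibitem[MP03]{MP03} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 2003.
\bibitem[MP04]{MP04} R.~R. Mettu and C.~G. Plaxton. Optimal time bounds for approximate clustering. \emph{Machine Learning}, 2004.
\bibitem[OA18]{OA18} E.~Oh and H.-K. Ahn. Approximate range queries for clustering. arXiv:1803.03978, 2018.
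\bibitem[PT14]{PT14} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. \emph{FOCS}, 2014.
\bibitem[Tal04]{Tal04} K.~Talwar. Bypassing the embedding: algorithms for low dimensional metrics. \emph{STOC}, 2004.
\end{thebibliography}
}
\end{document}
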